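\documentclass[a4paper,12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\iso}{\cong}
\newcommand{\res}[1]{{\downarrow_{#1}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Detecting permutation modules on sections\\ of order at most $p^2$ or $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

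\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group and $U$ a $\Z_pG$-lattice. Suppose that the restrictions of $U$ to the maximal subgroups of $G$ are permutation modules, as are its invariants and coinvariants under the normal subgroups of order $p$. We prove that $U$ is then a permutation module, unless $G$ is $C_p\times C_p$ with $p$ odd or $C_2\times C_2\times C_2$. Both exceptions are necessary. Consequently, whether a lattice for an arbitrary finite $p$-group is a permutation module is decided on sections of order at most $p^2$ (at most $8$ when $p=2$), and on these by a comparison of ranks.
\end{abstract}

\section{Introduction}

Let $R$ be a complete discrete valuation ring of characteristic $0$ with maximal ideal $pR$, such as $\Z_p$. Put $k=R/pR$ and let $G$ be a finite $p$-group. By an $RG$-\emph{lattice} we mean an $RG$-module that is finitely generated and free over $R$, and by a \emph{permutation module} a lattice with a basis permuted by $G$. A normal subgroup $N$ determines two $R[G/N]$-modules from a lattice $U$: the \emph{invariants} $U^N$ and the \emph{coinvariants} $U_N=U/I_NU$, where $I_N$ is the augmentation ideal of $RN$.

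\medskip

One would like to recognize permutation modules from information about smaller groups. The basic result is due to Weiss \cite{Weiss} (see \cite{MSZ} for general coefficients): if $U$ is free over $N$ and $U^N$ is a permutation module, then so is $U$. MacQuarrie and Zalesskii removed the freeness hypothesis when $N$ has order $p$:

\begin{theorem}[\cite{MZ}]\label{thm MZ}
Let $N$ be a normal subgroup of $G$ of order $p$. A $\Z_pG$-lattice $U$ is a permutation module exactly when $U^N$ and $U_N$ are permutation $\Z_p[G/N]$-modules and $(U/U^N)_N$ is a permutation $\F_p[G/N]$-module.
\end{theorem}

Estanislau \cite{Est} extended this to all normal subgroups and to ramified coefficients, again with a condition on $(U/U^N)_N$. These theorems cannot be iterated, because that condition is a recognition problem for a torsion module, to which they do not apply. MacQuarrie and Stefano \cite{MS} showed that the condition cannot simply be dropped, by constructing counterexamples for $C_p\times C_p$ ($p$ odd) and $C_2\times C_2\times C_2$. We prove that once all $N$ and all restrictions are taken into account, these are the only groups for which the condition is needed.

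\begin{theorem}\label{thm main}
Let $G$ be a finite $p$-group, other than $C_p\times C_p$ with $p$ odd and $C_2\times C_2\times C_2$. An $RG$-lattice $U$ is a permutation module if, and only if,
\begin{enumerate}
\item the restriction of $U$ to every maximal subgroup of $G$ is a permutation module, and
\item $U^N$ and $U_N$ are permutation $R[G/N]$-modules for every normal subgroup $N$ of order $p$.
\end{enumerate}
Each of the excluded groups has a lattice that satisfies both conditions and is not a permutation module.
\end{theorem}

Only lattices appear in this theorem, so it can be iterated. Borrowing a word from matroid theory, we call a lattice for a section of $G$ a \emph{minor} of $U$ if it is obtained from $U$ by finitely many operations of three kinds: restriction to a subgroup, invariants under a normal subgroup, and coinvariants under a normal subgroup modulo $R$-torsion. Put
$$\X_p=\{C_p,\ C_p\times C_p\}\quad(p\text{ odd}),\qquad \X_2=\{C_2,\ C_2\times C_2\times C_2\}.$$

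\begin{theorem}\label{thm minors}
Let $G$ be any finite $p$-group. An $RG$-lattice is a permutation module if, and only if, all its minors for groups in $\X_p$ are permutation modules. No group can be removed from $\X_p$.
\end{theorem}

The test on the small groups reduces to linear algebra. For a lattice $V$ for $S\in\X_p$, let $f(V)$ be the rank of $\sum_{s\in S}s$ as an operator on $V/pV$, and let $g(V)$ be the minimal number of generators of the $RS$-module $V/\sum_{|N|=p}V^N$.

\begin{theorem}\label{thm ranks}
Let $G$ be any finite $p$-group. An $RG$-lattice $U$ is a permutation module if, and only if, $f(V)=g(V)$ whenever $V$ is a minor of $U$ or of its dual for a group in $\X_p$.
\end{theorem}

For any finite group, these theorems applied to a Sylow $p$-subgroup recognize the $p$-permutation lattices. They need the hypothesis that $R$ is unramified (Remark \ref{rem ramified}).

Torrecillas and Weigel \cite{TW} characterized permutation modules for cyclic groups by the vanishing of $H^1$. Theorem \ref{thm minors} gives a test of this type, applied to the minors for $C_2$, for every $2$-group with no section $C_2\times C_2\times C_2$. In general it is an analogue for permutation modules of Chouinard's detection theorem for projective modules \cite{Chouinard}, and of the detection of the Dade group on elementary abelian sections of rank at most $2$ when $p$ is odd \cite{CT,BT}. Balmer and Gallauer \cite{BG} reduce the spectrum of the homotopy category of permutation modules to elementary abelian sections, of all ranks.

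To prove Theorem \ref{thm main} we attach to a counterexample a doubly infinite complex of permutation modules and count its summands. The invariants control the multiplicities in positive degrees and the coinvariants control them in negative degrees. The condition on restrictions forces these two ranges to overlap, and in the overlap the multiplicities satisfy incompatible inequalities. The two halves of the complex are iterated coflasque and flasque resolutions \cite{EM,CTS}. We count summands with the Brauer quotient \cite{Broue}, which has been applied to complexes in \cite{Bouc,BG}. The proof does not use Weiss' theorem or Theorem \ref{thm MZ}.

\section{Preliminaries}

From now on $N,N',N''$ denote normal (hence central) subgroups of $G$ of order $p$, and $M$ denotes a maximal subgroup. We write $U\res{H}$ for restriction, $U^*=\Hom_R(U,R)$, and $\widehat{H}$ for the sum of the elements of a group $H$.

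The Krull--Schmidt theorem holds for $RG$-lattices, and each $R[G/H]$ has local endomorphism ring. So direct summands of permutation modules are permutation modules, as are their duals and minors. If $U\res{N}$ is a permutation module then $U_N$ and $(U^*)_N$ are lattices, dual to $(U^*)^N$ and $U^N$ respectively. For cyclic groups we quote:

\begin{theorem}[{\cite[Theorem A, Corollary B]{TW}}]\label{thm TW}
Let $G$ be a cyclic $p$-group and $U$ an $RG$-lattice.
\begin{enumerate}
\item $U$ is a permutation module if, and only if, $H^1(L,U)=0$ for all $L\leqslant G$, and this holds if, and only if, $U_L$ is torsion-free for all $L\leqslant G$.
\item If $U\res{L}$ and $U^L$ are permutation modules for some $L\leqslant G$, then so is $U$.
\end{enumerate}
\end{theorem}

The Brauer quotient of a lattice $X$ at $H\leqslant G$ is the $k[N_G(H)/H]$-module
$$X(H)=X^H\Big/\Big(pX^H+\sum_{L<H}\tr_L^HX^L\Big).$$
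If $X$ has a permuted basis $\Omega$, then $X(H)$ has basis $\Omega^H$ \cite{Broue}. Let $\mu_H(X)$ be the image of the operator $\widehat{N_G(H)/H}$ on $X(H)$. The functor $\mu_H$ is $R$-linear and depends only on the restriction to $N_G(H)$.

\begin{lemma}\label{lem mu}
The space $\mu_H(R[G/K])$ has dimension $1$ if $K$ is conjugate to $H$, and is zero otherwise. A map $\varphi$ between indecomposable permutation modules is an isomorphism if, and only if, $\mu_H(\varphi)\neq0$ for some $H$.
\end{lemma}

\begin{proof}
The dimension is the number of regular orbits of $N_G(H)/H$ on $(G/K)^H$. The orbit of $gK$ is regular when $N_G(H)\cap gKg^{-1}=H$. Since normalizers grow in $p$-groups, this forces $gKg^{-1}=H$; and $(G/H)^H$ is a single regular orbit. Finally, $\mu_H$ maps the local ring $\mathrm{End}_{RG}(R[G/H])$ onto $k$, so its kernel is the set of non-units.
\end{proof}

A \emph{complex} will always be a chain complex $(P_i,d_i)_{i\in\Z}$ of permutation modules, possibly unbounded. After decomposing each $P_i$ into indecomposables we regard $d_i$ as a matrix. The complex is \emph{minimal} if no entry of any $d_i$ is an isomorphism, or equivalently if every $\mu_H(P)$ has zero differential. We say that $H$ \emph{occurs} in degree $i$ if $R[G/H]$ is a summand of $P_i$.

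An invertible entry of $d_i$ allows us to split off a contractible summand in degrees $i$ and $i-1$. Doing so for each $i$ in turn writes $P$ as the direct sum of a contractible complex and a minimal complex $P^{\min}$. By Lemma \ref{lem mu},
\begin{equation}\label{eq mult}
\text{the multiplicity of $R[G/H]$ in $P^{\min}_i$ is $\dim_k H_i(\mu_H(P))$.}
\end{equation}

\begin{lemma}\label{lem contractible}
Let $P$ be a complex with $P_i=0$ for $i\ll0$. If $P^H$ is exact for every $H\leqslant G$, then $P$ is contractible.
\end{lemma}

\begin{proof}
Since $\Hom_{RG}(R[G/H],P)=P^H$, the complex $\Hom_{RG}(P_i,P)$ is exact for each $i$. A contracting homotopy can thus be constructed by induction on the degree.
\end{proof}

For normal subgroups $H,K$ of $G$, put $\ell(H,K)=[H:H\cap K]$ and let $\sigma_H\in R[G/H]$ be the sum of all the cosets. A homomorphism $\varphi:R[G/H]\to R[G/K]$ sends the coset $H$ to an $H$-fixed element. The coefficient sum of this element is therefore $\ell(H,K)\eps(\varphi)$ for some $\eps(\varphi)\in R$. Comparing coefficient sums, we obtain
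\begin{equation}\label{eq sigma}
\varphi(\sigma_H)=\ell(K,H)\,\eps(\varphi)\,\sigma_K
\end{equation}
and, for $\varphi':R[G/K]\to R[G/L]$ with $L$ normal,
\begin{equation}\label{eq comp}
\ell(H,L)\,\eps(\varphi'\varphi)=\ell(H,K)\,\ell(K,L)\,\eps(\varphi')\,\eps(\varphi).
\end{equation}
When $H=K$, the map $\varphi$ is an isomorphism exactly when $\eps(\varphi)\notin pR$.

Suppose that only normal subgroups occur in a complex $P$, and fix decompositions $P_i=\bigoplus_H R[G/H]^{n_{H,i}}$. Put $V_{H,i}=k^{n_{H,i}}$. Applying $\eps$ to the entries of $d_i$ and reducing modulo $p$ gives linear maps
$$\partial_{H\to K}:V_{H,i}\to V_{K,i-1}.$$
We write $\partial$ for any map between sums of these spaces whose components are the $\partial_{H\to K}$. If $P$ is minimal then $\partial_{H\to H}=0$.

\section{The complex of a critical lattice}

A complex is \emph{locally contractible} if its restriction to every proper subgroup is contractible. If $P$ is locally contractible then so are $P^{\min}$, the $R[G/N]$-complexes $P^N$ and $P_N$, and the \emph{dual} complex $P^*$, which we index by $(P^*)_i=(P_{-1-i})^*$.

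\begin{lemma}\label{lem restriction}
Let $P$ be minimal and locally contractible. Then only normal subgroups occur in $P$. Given $M$ and a normal subgroup $H$ of $G$ contained in $M$, put $T_i=\bigoplus_K V_{K,i}$, where $K$ runs through the normal subgroups with $K\not\leqslant M$ and $K\cap M=H$.
\begin{enumerate}
\item The kernel of $\partial:T_i\to V_{H,i-1}$ lies in the image of $\partial:V_{H,i+1}\to T_i$. In particular $\dim T_i\leqslant n_{H,i-1}+n_{H,i+1}$.
\item If $V_{H,i-1}=0$, then $\partial:V_{H,i}\to T_{i-1}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is not normal, then $\mu_L(P)$ is computed from the restriction to the proper subgroup $N_G(L)$, and so is exact. Its differential is zero, so $L$ does not occur.

Now consider $D=\mu_H(P\res{M})=\widehat{M/H}\cdot P(H)$. This is an exact complex of modules for $A=k[G/M]$. A summand $R[G/K]$ of $P_i$ contributes to $D_i$ only if $K\cap M=H$. If $K=H$ it contributes the free $A$-module generated by $\widehat{M/H}\in k[G/H]$, and otherwise it contributes the trivial module spanned by $\sigma_K$. Hence
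$$D_i=(A\otimes V_{H,i})\oplus T_i.$$
Let $J$ be the augmentation ideal of $A$. From the definition of $\eps$, from \eqref{eq sigma} and from minimality, for $v\in V_{H,i}$ and $t\in T_i$ we have
$$d(1\otimes v)\in (J\otimes V_{H,i-1})+\partial v,\qquad d(t)=\widehat{G/M}\otimes\partial t.$$
As $\widehat{G/M}\in J$, every boundary in $D_i$ lies in $(J\otimes V_{H,i})\oplus\partial(V_{H,i+1})$.

If $\partial t=0$, then $t$ is a cycle, hence a boundary, which proves Part 1. If $V_{H,i-1}=0$ and $\partial v=0$, then $1\otimes v$ is a cycle, hence a boundary, and so $v=0$.
\end{proof}

\begin{lemma}\label{lem connectivity}
Let $P$ be minimal and locally contractible, with $P_i=0$ for $i<s$. If $H$ occurs in degree $i$, then $[G:H]\leqslant p^{i-s}$. In particular, if $P\neq0$ then $G$ occurs.
\end{lemma}

\begin{proof}
If $H\neq G$, choose $M$ containing $H$. By Part 2 of Lemma \ref{lem restriction}, either $H$ or a subgroup containing $H$ with index $p$ occurs in degree $i-1$. The bound follows by induction on $i$. For the last claim, take $s$ to be the lowest degree in which $P$ is non-zero.
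\end{proof}

For the rest of this section, $|G|\geqslant p^2$.

\begin{defn}
An $RG$-lattice is \emph{critical} if it satisfies Conditions 1 and 2 of Theorem \ref{thm main} but is not a permutation module. A complex $P$ is \emph{critical} if it is non-zero, minimal and locally contractible, and for every $N$,
$$(P^N)^{\min}_i=0\ \text{ for } i\geqslant1,\qquad (P_N)^{\min}_i=0\ \text{ for } i\leqslant-2.$$
\end{defn}

Both notions are preserved by duality, which for complexes exchanges $n_{H,i}$ and $n_{H,-1-i}$. A critical lattice remains critical when its permutation summands are removed. We abbreviate
$$x_i=n_{1,i},$$
the number of free summands of $P_i$.

\begin{prop}\label{prop complex}
Let $U$ be a critical lattice with no non-zero permutation summand. There is a critical complex $P$ with $d_0(P_0)\iso U$. Moreover, $x_0=0$ if $U=\sum_NU^N$, and $x_{-1}=0$ if $U^*=\sum_N(U^*)^N$.
\end{prop}

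\begin{proof}
By a \emph{cover} of a lattice $X$ we mean a map $Q\to X$ from a permutation module that is surjective on $H$-fixed points for all $H\leqslant G$, with $Q$ of least possible rank. Covers exist, and the kernel of a cover contains no non-zero direct summand of $Q$. Taking a cover of $U$, then of its kernel, and so on, we obtain a sequence
\begin{equation}\label{eq resolution}
\cdots\to P_1\to P_0\to U\to0
\end{equation}
that is exact on all fixed points. The same construction for $U^*$, dualized, gives $0\to U\to P_{-1}\to P_{-2}\to\cdots$. Let $P$ be the splice of the two sequences.

An invertible entry of $d_i$ with $i\geqslant1$ would give a summand of $P_{i-1}$ in the kernel of a cover. The case $i\leqslant-1$ is dual. An invertible entry of $d_0$ would give a permutation summand of $U$. So $P$ is minimal.

By Lemma \ref{lem contractible}, the restriction of \eqref{eq resolution} to a proper subgroup is contractible, and so is its complex of $N$-invariants. The same holds for the sequence built from $U^*$. Hence $P$ is locally contractible and, by \eqref{eq mult}, satisfies the two vanishing conditions.

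Suppose that $U=\sum_NU^N$ and that $e$ generates a summand $RG$ of $P_0$. There are $e_N\in P_0^N$ such that $e'=e-\sum_Ne_N$ maps to zero in $U$. The component of $e_N$ in $RG$ lies in $\widehat{N}RG$, so that of $e'$ is a unit. Thus $e'$ generates a direct summand in the kernel of a cover, which is impossible. The claim about $x_{-1}$ is dual.
\end{proof}

\begin{lemma}\label{lem ranges}
Let $P$ be a critical complex and $K$ a normal subgroup of index $p^c$ containing $N$. Put $W_i=\bigoplus_H V_{H,i}$, where $H$ runs through the normal subgroups of $G$ with $K=H\times N$, and denote by
$$\alpha_i:V_{K,i}\to W_{i-1},\qquad\beta_i:W_i\to V_{K,i-1}$$
the maps given by $\partial$.
\begin{enumerate}
\item The multiplicity of $R[G/K]$ in $(P^N)^{\min}_i$ is $\dim\Ker\alpha_i+\dim\Coker\alpha_{i+1}$. Its multiplicity in $(P_N)^{\min}_i$ is $\dim\Ker\beta_i+\dim\Coker\beta_{i+1}$.
\item $\alpha_i$ is injective for $i\geqslant1-c$ and surjective for $i\geqslant2-c$.
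\item $\beta_i$ is injective for $i\leqslant c-2$ and surjective for $i\leqslant c-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R[G/H]^N\iso R[G/HN]\iso R[G/H]_N$. So both $\mu_{K/N}(P^N)$ and $\mu_{K/N}(P_N)$ have $V_{K,i}\oplus W_i$ in degree $i$. Let $\varphi:R[G/H]\to R[G/H']$ be an entry of $d_i$ with $HN=H'N=K$. By \eqref{eq sigma} and the definition of $\eps$, it induces the scalar $\ell(H',H)\eps(\varphi)$ in the first complex and $\ell(H,H')\eps(\varphi)$ in the second. Since $P$ is minimal, the first vanishes modulo $p$ unless $H'<H$, and the second unless $H<H'$. The two differentials are thus $\alpha$ and $\beta$, and Part 1 follows from \eqref{eq mult}.

By Lemma \ref{lem connectivity} with $s=-1$, the subgroup $K/N$ can occur in $(P_N)^{\min}$ only in degrees $i\geqslant c-1$. Dually, it can occur in $(P^N)^{\min}$ only in degrees $i\leqslant-c$. Parts 2 and 3 now follow from Part 1.
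\end{proof}

Let $Z$ be the group of central elements of $G$ of order dividing $p$.

\begin{lemma}\label{lem occur}
Let $P$ be a critical complex.
\begin{enumerate}
\item Every proper subgroup that occurs in $P$ lies in $Z$.
\item If $G$ occurs, then every maximal subgroup occurs.
\item $x_0+x_{-1}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K\neq1,G$ occurs. As $K$ is normal, it contains some $N$. In Lemma \ref{lem ranges} we have $c\geqslant1$, so $V_{K,i}$ embeds in $W_{i-1}$ for $i\geqslant0$ and is a quotient of $W_{i+1}$ for $i\leqslant-1$. Hence some $H$ with $K=H\times N$ occurs. By induction on $|K|$, we conclude that $K\leqslant Z$ and that the trivial subgroup occurs. Part 2 is Part 1 of Lemma \ref{lem restriction} with $H=M$.

Since $P\neq0$, it follows that $x_j\neq0$ for some $j$. Suppose that $x_0=x_{-1}=0$. By duality we may assume that $j\geqslant1$, and we take the least such $j$. Then $x_{j-1}=x_{j-2}=0$. By Part 2 of Lemma \ref{lem restriction}, $V_{1,j}$ embeds in a sum of spaces $V_{N,j-1}$. By Lemma \ref{lem ranges}, each of these embeds in $V_{1,j-2}=0$, a contradiction.
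\end{proof}

\section{Characterizations using complexes}

We first reduce to elementary abelian groups, and then bound their rank.

\begin{prop}\label{prop elementary}
If $G$ is not cyclic and has a critical complex $P$, then $G$ is elementary abelian.
\end{prop}

\begin{proof}
Suppose not, so that $Z\neq G$. Since $G$ is generated by its maximal subgroups, Lemma \ref{lem occur} shows that $G$ does not occur, and so only subgroups of $Z$ occur. Thus $G/N$ does not occur in $P_N$, and $(P_N)^{\min}=0$ by Lemma \ref{lem connectivity}. Dually $(P^N)^{\min}=0$. Hence all the maps $\alpha_i$ and $\beta_i$ of Lemma \ref{lem ranges} are bijective, for all $N$ and $K$. In particular $V_{N,i}\iso V_{1,i-1}$, so some non-trivial subgroup occurs.

Let $K$ be maximal among the subgroups that occur, of order $p^s$ with $s\geqslant1$. Put $Y_i=\bigoplus_HV_{H,i}$, the sum being over the subgroups of index $p$ in $K$. We claim that the composite
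\begin{equation}\label{eq top}
V_{K,i+1}\xrightarrow{\ \partial\ }Y_i\xrightarrow{\ \partial\ }V_{K,i-1}
\end{equation}
is zero. An entry of $d_id_{i+1}=0$ between two copies of $R[G/K]$ is a sum of composites $\varphi'\varphi$ through summands $R[G/H]$ of $P_i$. By \eqref{eq comp},
$$\sum\ell(K,H)\,\ell(H,K)\,\eps(\varphi')\,\eps(\varphi)=0.$$
The terms with $H=K$ lie in $p^2R$ by minimality. No subgroup properly containing $K$ occurs, so every other term lies in $p^2R$ unless $H$ has index $p$ in $K$, in which case $\ell(K,H)\ell(H,K)=p$. Dividing by $p$ and reducing modulo $p$ proves the claim.

For each $N\leqslant K$, the space $W_i$ of Lemma \ref{lem ranges} is the part of $Y_i$ indexed by the $H$ that do not contain $N$. As $\alpha_{i+1}$ and $\beta_i$ are bijective, the first map in \eqref{eq top} is injective, the second is surjective, and $V_{K,i+1}$, $W_i$, $V_{K,i-1}$ have a common dimension $w$. Therefore $\dim Y_i\geqslant2w$. Each $H$ fails to contain exactly $p^{s-1}$ of the subgroups $N\leqslant K$. Summing $\dim W_i$ over $N$ gives
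$$(1+p+\cdots+p^{s-1})\,w=p^{s-1}\dim Y_i\geqslant2p^{s-1}w.$$
This forces $w=0$. Since $i$ was arbitrary, $K$ does not occur, a contradiction.
\end{proof}

\begin{prop}\label{prop rank}
Let $G$ be elementary abelian of rank $r\geqslant2$, with a critical complex $P$. Then either $r=2$ and $p$ is odd, or $r=3$ and $p=2$.
\end{prop}

\begin{proof}
In the remaining cases we show that $x_0=x_{-1}=0$, contrary to Lemma \ref{lem occur}. For $K=N$, the maps of Lemma \ref{lem ranges} are $\alpha_i=\partial_{N\to1}$ and $\beta_i=\partial_{1\to N}$, and $c=r-1$. If $r\geqslant3$, we therefore have isomorphisms
\begin{equation}\label{eq isos}
\partial_{N\to1}:V_{N,i}\to V_{1,i-1}\quad(i\geqslant0),\qquad\partial_{1\to N}:V_{1,i}\to V_{N,i-1}\quad(i\leqslant r-3).
\end{equation}
There are $p^{r-1}$ subgroups $N$ outside a given $M$. So Part 1 of Lemma \ref{lem restriction}, with $H=1$ and $i=0$, gives
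\begin{equation}\label{eq growth}
x_1\geqslant(p^{r-1}-1)\,x_{-1}\qquad(r\geqslant3).
\end{equation}

\emph{Case 1: $r\geqslant4$.} By \eqref{eq isos}, $x_1=n_{N,0}=x_{-1}$. Hence $x_{-1}=0$ by \eqref{eq growth}, and dually $x_0=0$.

\medskip

\emph{Case 2: $r=3$ and $p$ is odd.} Fix $N$, and for $K\geqslant N$ let $m_{K,i}$ be the multiplicity of $R[G/K]$ in $(P_N)^{\min}_i$. By Lemma \ref{lem ranges}, \eqref{eq isos} and \eqref{eq growth},
\begin{equation}\label{eq lower}
m_{N,0}=0,\qquad m_{N,1}\geqslant x_1-n_{N,0}\geqslant(p^2-2)\,x_{-1}.
\end{equation}

Next we bound $m_{M,0}$ for $M>N$. Choose distinct subgroups $N',N''$ of $M$ with $N'\neq N$, and apply \eqref{eq comp} to the entries of $d_0d_1=0$ from $R[G/N']$ to $R[G/N'']$. Here $\ell(N',N'')=p$, while $\ell(N',H)\ell(H,N'')$ equals $p$ for $H\in\{1,N',N'',M\}$ and is divisible by $p^2$ for all other $H$. By minimality we obtain
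$$\partial_{M\to N''}\,\partial_{N'\to M}=-\partial_{1\to N''}\,\partial_{N'\to1}:V_{N',1}\to V_{N'',-1}.$$
The right hand side has rank $x_0$ by \eqref{eq isos}. Now use Lemma \ref{lem ranges} with $K=M$ and $c=1$. The map $\beta_1$ has $\partial_{N'\to M}$ as a component, so its rank is at least $x_0$. The map $\beta_0$ is surjective, and $\dim W_0=p\,x_{-1}$. Hence
\begin{equation}\label{eq upper}
m_{M,0}\leqslant(p\,x_{-1}-n_{M,-1})+(n_{M,0}-x_0).
\end{equation}

Fix a maximal subgroup $M_0>N$, and let $M$ run through the other $p$ maximal subgroups containing $N$. Since $m_{N,0}=0$, Part 2 of Lemma \ref{lem restriction}, applied to $(P_N)^{\min}$ and $M_0/N$, gives $m_{N,1}\leqslant\sum_Mm_{M,0}$. By \eqref{eq lower} and \eqref{eq upper},
$$(p^2-2)\,x_{-1}\leqslant p^2x_{-1}-p\,x_0+\sum_M(n_{M,0}-n_{M,-1}).$$
The same inequality for $P^*$ reads
$$(p^2-2)\,x_0\leqslant p^2x_0-p\,x_{-1}+\sum_M(n_{M,-1}-n_{M,0}).$$
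Adding them gives $(p-2)(x_0+x_{-1})\leqslant0$, as required.

\medskip

\emph{Case 3: $r=2$ and $p=2$.} Let $\n$ be the maximal ideal of $RG$. The three elements $\widehat{N}$ give a $k$-basis of $\n/\n^2$. Consider an entry of $d_1d_2=0$ between two copies of $RG$. A composite through $RG$ lies in $\n^2$ by minimality, and one through $R$ lies in $R\widehat{G}\subseteq\n^2$. A composite $\varphi'\varphi$ through $R[G/N]$ is congruent to $\eps(\varphi')\eps(\varphi)\widehat{N}$ modulo $\n^2$. Hence for each $N$ the composite
$$V_{1,2}\xrightarrow{\ \partial\ }V_{N,1}\xrightarrow{\ \partial\ }V_{1,0}$$
is zero. The second map is bijective by Lemma \ref{lem ranges}, so the first is zero. Part 1 of Lemma \ref{lem restriction}, with $H=1$ and $i=1$, now shows that $T_1$ embeds in $V_{1,0}$. But $\dim T_1=2x_0$. Thus $x_0=0$, and dually $x_{-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
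The conditions are clearly necessary. They are sufficient for cyclic groups by Theorem \ref{thm TW}, using Part 1 if $|G|=p$ and Part 2 if $|G|>p$. If $G$ is not cyclic and the conditions are not sufficient, then $G$ has a critical lattice, and so a critical complex by Proposition \ref{prop complex}. By Propositions \ref{prop elementary} and \ref{prop rank}, $G$ is one of the excluded groups. Critical lattices for these groups are given in Example \ref{ex critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm minors}]
Minors of permutation modules are permutation modules. If $U$ is not a permutation module, choose a minor $V$ that is not a permutation module, for a section $S$ of least possible order. Then $S\neq1$. If $|S|>p$, then each $V\res{N}$ is a permutation module, so $V_N$ is torsion-free and is itself a minor. Thus $V$ is critical. By Theorem \ref{thm main}, $S\in\X_p$.

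The augmentation ideal of $RC_p$ and the lattices of Example \ref{ex critical} are not permutation modules, but all their minors for smaller groups are. So no group can be removed from $\X_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ranks}]
The functions $f$ and $g$ are additive. Both take the value $1$ on $RS$ and the value $0$ on $R[S/H]$ for $H\neq1$, so the condition is necessary.

Conversely, suppose that the condition holds and $U$ is not a permutation module. Choose $V$ and $S$ as in the previous proof, and write $V$ as the direct sum of a permutation module and a lattice $V'\neq0$ with no non-zero permutation summand. Duality commutes with restriction and exchanges the other two operations, so $V^*$ is a minor of $U^*$. Thus $f$ and $g$ agree on $V'$ and on its dual.

We have $f(V')=0$. For otherwise there are $v\in V'$ and a linear form $\lambda$ with $\lambda(\widehat{S}v)=1$, and then $u\mapsto\sum_{s\in S}\lambda(s^{-1}u)s$ maps $V'$ onto $RS$. The same applies to the dual. So $V'$ and its dual are both spanned by their $N$-invariants, as $N$ varies. If $|S|=p$, this says that $S$ acts trivially on $V'$, which is impossible. If $|S|>p$, then $V'$ is critical, and Proposition \ref{prop complex} gives a critical complex with $x_0=x_{-1}=0$. This contradicts Lemma \ref{lem occur}.
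\end{proof}

\begin{remark}\label{rem ramified}
Theorems \ref{thm main} and \ref{thm minors} fail for the ramified ring $R=\Z_2[i]$. Let $G=\langle g\rangle\iso C_4$ and let $U=RG(g-i)$ be the kernel of the algebra map $RG\to R$ sending $g$ to $i$. Then $U\res{N}=R\widehat{N}\oplus RN(g-i)$ is a permutation module, and $U^N=\widehat{N}RG\iso R[G/N]$. The module $U_N$ is a cyclic lattice of rank $2$, so it is also isomorphic to $R[G/N]$. But $g$ has trace $-i$ on $U$, so $U$ is not a permutation module.
\end{remark}

\section{Examples for $C_p\times C_p$ and $C_2\times C_2\times C_2$}

The examples of \cite{MS} are checked there for a single subgroup $N$. We need both conditions of Theorem \ref{thm main} in full, so we give a construction that treats all subgroups alike and works for every prime.

Let $E$ be elementary abelian of rank $r\geqslant1$. Let $\n_E=pR\oplus I_E$ be the maximal ideal of $RE$, and define the $RE$-homomorphism
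$$\phi:\n_E\to I_E/I_E^2\iso k\otimes_{\F_p}E$$
by $\phi(pR)=0$ and $\phi(e-1)=1\otimes e$ for $e\in E$. Note that $\phi(\n_E^2)=0$. Given a lattice $F$ with trivial action and a surjection $\psi:F\to k\otimes E$, form
$$X(E,F)=\{(a,w)\in\n_E\oplus F\,|\,\phi(a)=\psi(w)\}.$$
When $F$ has rank $r$ we denote this lattice by $X_E$; it has rank $p^r+r$. If $F$ has rank $r+t$, a change of basis of $F$ shows that $X(E,F)\iso X_E\oplus R^t$.

\begin{lemma}\label{lem example}
Let $r\geqslant2$, and let $M$ and $N$ be subgroups of $E$ of index $p$ and of order $p$ respectively.
\begin{enumerate}
\item $X_E\res{M}\iso X_M\oplus R\oplus(RM)^{p-1}$.
\item $(X_E)^N\iso R[E/N]\oplus R^r$.
\item $(X_E)_N$ modulo torsion is isomorphic to $X_{E/N}\oplus R$.
\item $X_E$ has no non-zero free summand.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item For $e\notin M$ we have $\n_E=\n_M\oplus\bigoplus_{j=1}^{p-1}RM(e^j-1)$. The projection of $X_E$ to the free part is surjective, with kernel $X(M,\psi^{-1}(k\otimes M))$.
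\item The invariants of $\n_E$ are $\widehat{N}RE\iso R[E/N]$. The module $(X_E)^N$ maps onto them with kernel $pF$, and the surjection splits.
\item This lattice is the image of $X_E$ in $\n_{E/N}\oplus F$. Since $\phi$ maps the kernel $I_NRE$ of $\n_E\to\n_{E/N}$ onto $k\otimes N$, the image is $X(E/N,F)$.
\item If $(a,w)\in X_E$ and $a$ has augmentation $pb$, then $\widehat{E}(a,w)=p\,(b\widehat{E},p^{r-1}w)$. As $\widehat{E}\in\n_E^2$, the last pair lies in $X_E$. So $\widehat{E}X_E\subseteq pX_E$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem small}
If $E$ is $C_p$ or $C_2\times C_2$, then $X_E$ is a permutation module.
\end{lemma}

\begin{proof}
Let $E=\langle e\rangle\iso C_p$, with $F=R$ and $\psi(1)=1\otimes e$. Put $u=(e-1,1)$ and choose $w$ with $v=(\widehat{E},w)\in X_E$. The elements $e-1$ and $\widehat{E}$ generate $\n_E$, and $\widehat{E}u=(0,p)$ generates the kernel of $X_E\to\n_E$. So $u$ and $v$ define a surjection $RE\oplus R\to X_E$, which is an isomorphism by comparison of ranks.

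Let $E\iso C_2\times C_2$, with subgroups $N_1,N_2,N_3$ of order $2$. Take $F=R^2$, and choose $\psi$ so that $w_1=(1,0)$, $w_2=(0,1)$, $w_3=(1,1)$ map to their generators. The element $u_j=(\widehat{N_j},w_j)$ lies in $(X_E)^{N_j}$, and the $\widehat{N_j}$ generate $\n_E$. The differences of the elements $\tr_{N_j}^Eu_j=(\widehat{E},2w_j)$ span the kernel $2F$ of $X_E\to\n_E$. So the $u_j$ define a surjection $\bigoplus_jR[E/N_j]\to X_E$ between lattices of rank $6$.
\end{proof}

\begin{example}\label{ex critical}
Let $E$ be $C_p\times C_p$ with $p$ odd, or $C_2\times C_2\times C_2$. We check that $X_E$ is critical.
\begin{itemize}
\item Its restrictions to maximal subgroups are permutation modules, by Lemmas \ref{lem example} and \ref{lem small}. In particular $(X_E)_N$ is torsion-free for every $N$.
\item The modules $(X_E)^N$ and $(X_E)_N$ are permutation modules, by the same two lemmas.
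\item Suppose that $X_E$ is a permutation module. For each $N$, the free summand of $(X_E)^N$ must come from a summand $RE$ or $R[E/N]$ of $X_E$. There is no summand $RE$, so $R[E/N]$ is a summand for every $N$. For odd $p$ this requires rank at least $p(p+1)$, whereas $X_E$ has rank $p^2+2$. For $p=2$ it requires rank at least $28$, whereas $X_E$ has rank $11$. So $X_E$ is not a permutation module.
\end{itemize}
\end{example}

\end{document}
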